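\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\kk}{{\bf k}}
\newcommand{\cc}{{\bf c}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\Pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Space averages and gauge charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Morchio--Strocchi theorem on the abelian Higgs phenomenon is reduced to the mean ergodic theorem for space translations. The commutator of the Gauss charge with a Dirac exponent is a space average of a local observable, so that its limit is read off from the two point function of the electromagnetic field. A single formula then yields the time dependence of the charge commutators, the electric charge in the presence of massless photons, and the absence of massless vector and Goldstone bosons in the broken case. No pointwise asymptotics of the commutators and no cluster estimate are needed. The original proof tacitly requires uniformity in time; this is replaced by an explicit dimensional bound, which is assumed.
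\end{abstract}

\section{Introduction}
When a current obeys a local Gauss law the charged fields are not local, and the relation between the symmetry and the integral of the charge density becomes a dynamical question. For the $U(1)$ symmetry of the Coulomb gauge it was answered by Morchio and Strocchi~\cite{MS}. Put
\begin{equation}
Q_{R,T}\equiv j_0(f_R\,\alpha_T),\qquad f_R(\x)=f(\x/R),\qquad \alpha_T(t)=\alpha(t/T)/T .
\end{equation}
Here $f,\alpha$ are real test functions, $f=1$ for $|\x|\le1$, $f=0$ for $|\x|\ge2$, ${\rm supp}\,\alpha\subset[-1,1]$ and $\int\alpha=1$; other sizes of the supports only change constants. The symmetry, with infinitesimal action $\delta_U$, is said to be {\em generated by the charge density} if, in all correlation functions of the Coulomb field algebra $\cF_C$,
\begin{equation}\label{gen}
\delta_UF=i\lim_{\delta\to0}\lim_{R\to\infty}[\,Q_{R,\delta R},F\,],\qquad F\in\cF_C .
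\end{equation}
Their theorem (\cite{MS}, Props.\,5.1 and 6.1; see also~\cite{St,BH}) is the following.

{\em Eq.\,(\ref{gen}) holds exactly when the spectral measure of $F_{\mu\nu}$ has an atom at zero mass. The symmetry is then unbroken, and $Q_{R,\delta R}$ gives the electric charge also in the matrix elements between Coulomb states. If instead a charged field $F$ has $\langle F\rangle\ne0$, eq.\,(\ref{gen}) fails and $\lim_R\langle[j_0(f_R,t),F]\rangle$ is a non constant function of $t$, whose frequencies form the energy spectrum of $F_{\mu\nu}$ at zero momentum; there are neither massless vector bosons nor massless Goldstone bosons.}

The proof in~\cite{MS} starts from the pointwise behaviour of $[F_{\mu\nu}(x),\varphi_C]$ at large $|\x|$, with corrections $O(|\x|^{-4})$. This is taken from Buchholz, Doplicher, Morchio, Roberts and Strocchi (\cite{BDMRS}, Lemma 3.1), who derive it for local states from the Araki--Hepp--Ruelle cluster theorem~\cite{AHR}. The leading term is then integrated and analysed separately for the two time smearings.

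The point of this note is that the pointwise behaviour is not needed. Both $\nabla f_R$ and the Coulomb field are spread over distances of order $R$, and {\em their product is a normalized averaging weight}. The corresponding average of space translations may be applied to the vector on the left of the matrix element, where it converges to the projection on the vacuum. This works for any vector, local or not, and it does not involve the time smearing.

From~\cite{BDMRS} we keep the regularized charged fields and the expansion in multiple commutators, with its power counting. The estimate of $\|Q_{R,T}\Psi_0\|$ is that of~\cite{MS03}, which builds on Requardt~\cite{R}; we repeat its short proof. That averages at infinity are $c$-numbers is an old idea~\cite{LR}, used for electric fluxes by Buchholz~\cite{B}.

Two qualifications must be made.
\begin{enumerate}
\item[i)] The estimate of~\cite{BDMRS} is uniform only for bounded times, whereas in~\cite{MS} it is integrated over times of order $\delta R$. That step needs a further input: a relative correction $e^{-t^4/|\x|^2}-1$ to the Coulomb field respects the estimate, and yet cancels the field at $t=\delta|\x|$. We do not know how to derive such an input from the Wightman axioms, and {\em we assume it}, in the form of the upper bound (\ref{bound}). That the corrections are negligible at such times, which is taken for granted in~\cite{MS}, is then proved. For bounded times the bound is automatic.
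\item[ii)] For fixed $\delta$ we show only that all limit points as $R\to\infty$ lie within $O(\delta)$ of the asserted value. Accordingly, $\lim_\delta\lim_Ra_{R\delta}=a$ shall mean $\lim_\delta\limsup_R|a_{R\delta}-a|=0$.
\end{enumerate}

In Section 2 we list the assumptions, and in Section 3 we compute the charge commutators. The two halves of the theorem are deduced in Sections 4 and 5.

\section{Locality and Coulomb charged fields}
As in~\cite{MS,BDMRS}, the Coulomb fields are built from the local fields of the Feynman--Gupta--Bleuler (FGB) gauge by the Dirac--Symanzik--Steinmann prescription~\cite{DSS}. Items a)--c) below are the framework of those papers.

\medskip\noindent a) {\em Local fields.} The FGB correlation functions are tempered, local and covariant, they satisfy the spectral condition, and $[\partial^\nu A_\nu,A_\mu]$ is a $c$-number. The local polynomials which commute with $\partial^\nu A_\nu$ are observables. Their correlation functions define a Hilbert space $\cH_0$, in which the only vectors invariant under the space translations $U(\x)$ are the multiples of the vacuum $\Psi_0$.

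With $\omega=k_0=\sqrt{\kk^2+m^2}$, the K\"all\'en--Lehmann representation for the electric field reads
\begin{align}
\langle E_i(x)E_j(y)\rangle&=\int d\rho(m^2)\int\frac{d^3k}{(2\pi)^3\,2\omega}\,(\omega^2\delta_{ij}-k_ik_j)\,e^{-ik(x-y)},\label{KL1}\\
i\langle[A_j(y),E_i(x)]\rangle&=\delta_{ij}\int d\rho(m^2)\int\frac{d^3k}{(2\pi)^3}\,e^{i\kk\cdot(\x-\y)}\cos\omega(x_0-y_0),\label{KL2}
\end{align}
where $\rho\neq0$ is a positive tempered measure. There are massless photons if $Z\equiv\rho(\{0\})\ne0$, and in this case the field is normalized by $Z=1$.

Let $\sigma$ be the even measure on the line obtained by placing half of $d\rho(m^2)$ at each of $\nu=\pm m$. It describes the {\em energy spectrum at zero momentum}, and $\sigma(\{0\})=Z$. Integration of eq.\,(\ref{KL2}) over $\y$, which by locality involves a bounded region, gives
\begin{equation}\label{zero}
\int d^3y\;i\langle[A_j(y),E_i(x)]\rangle=\delta_{ij}\int d\sigma(\nu)\,e^{-i\nu(x_0-y_0)} .
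\end{equation}

\noindent b) {\em Coulomb fields.} Let $\cc(\x)=\x/(4\pi|\x|^3)$ and $A(u)=\int d^4z\,u_j(z)A_j(z)$. A {\em profile of charge $q$} is a smooth vector function $u$, supported in a bounded time interval, such that for large $|\z|$
\begin{equation}\label{prof}
u(z)=q\,h(z_0)\,\cc(\z)+r(z),\qquad \partial^\beta r=O(|\z|^{-3-|\beta'|}).
\end{equation}
Here $h$ is a real test function with $\int h=1$, and $\beta'$ is the space part of the multi-index $\beta$.

The $*$-algebra $\cF_C$ acts on the dense domain $\cF_C\Psi_0$ of a Hilbert space $\cH\supset\cH_0$, where $j_0={\rm div}\,{\bf E}$. It has generators of two kinds:
\begin{itemize}
\item the products, in either order, of a local FGB field $\chi$ of charge $q$ and a Dirac factor $e^{-iA(u)}$, with $u$ of charge $q$. These include the regularized fields $\varphi_C\neq0$ of \cite{BDMRS}, eqs.\,(3.7)--(3.9), their adjoints and translates, and, for $u=0$, the local observables;
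\item the smeared transverse potentials $A(u)$, where $u=g-\nabla\Delta^{-1}{\rm div}\,g$ and $g$ has compact support. Such a $u$ is a profile of charge zero.
\end{itemize}
For a monomial $F$ in the generators, with profiles $u_k$, we put
\begin{equation}
H_F(\nu)\equiv\sum_kq_k\,\tilde h_k(\nu),\qquad q_F\equiv H_F(0)=\sum_kq_k,
\end{equation}
where $\tilde h(\nu)=\int dt\,h(t)e^{i\nu t}$. The symmetry acts by $\delta_UF=iq_FF$. It is {\em broken} if $q_F\langle F\rangle\ne0$ for some monomial $F$.

\medskip\noindent c) {\em Expansion of the Dirac factor.} For a local observable $X$ let $D_uX\equiv i[A(u),X]$. By locality $u$ may here be cut off at large distances, and by the Jacobi identity $D_uX$ is again a local observable. One has
\begin{equation}\label{exch}
X\,e^{-iA(u)}=e^{-iA(u)}\sum_{n\ge0}\frac1{n!}D_u^{\,n}X,\qquad X\,A(u)=A(u)\,X+iD_uX .
\end{equation}
As in~\cite{MS,BDMRS}, all statements are meant to all orders of this expansion: limits are taken term by term, and the convergence of the series is not discussed.

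\medskip
It remains to state the uniformity in time. Let $E_i^T\equiv\int dt\,\alpha_T(t)E_i(t,{\bf 0})$, $T\ge1$. By temperedness and the spectral condition, smearing in time is enough to define a field, which then depends smoothly on the space point~\cite{Bo}.

Let $u_1,\dots,u_n$ be smooth and supported in $|z_0|\le\tau$. The first commutator with $E_i^T$ involves only points with $|\z|\le T+\tau$, and each further one adds $2\tau$ to this radius. Hence $D_{u_1}\cdots D_{u_n}E_i^T$ depends only on the values of the $u_k$ in $|\z|<T+2n\tau$. We measure them by
$$|u|_T\equiv\max_{|\beta|\le N}\ \sup_{|\z|\le2T+2n\tau}T^{|\beta'|}\,|\partial^\beta u(z)| .$$
For $T$ in a bounded interval, temperedness gives, for each $n\geq1$ and suitable $C,N$,
\begin{equation}\label{bound}
\|D_{u_1}\cdots D_{u_n}E_i^T\,\Psi_0\|\le C\,T^{2n-2}\,|u_1|_T\cdots|u_n|_T .
\end{equation}

\noindent d) {\em Dimensional bound.} We assume that $C$ and $N$, which may depend on $n,\tau,\alpha$, can be chosen independent of $T\ge1$.

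\medskip
The power of $T$ is the canonical one: $E^T$ counts as $T^{-2}$ and each $A(u)$ as $T^2|u|_T$. The assumption concerns only the local FGB fields and makes no reference to charges, to symmetry breaking or to the value of $Z$.

It holds, for any $\rho$, if $[A_j,E_i]$ is a $c$-number. Indeed, only $n=1$ survives in that case. In eq.\,(\ref{KL2}) the smearing with $\alpha_T$ supplies a rapidly decreasing function of $m$, uniformly in $T\geq1$, and the spatial Fourier transform of $u$, cut off on the scale $T+\tau$, has $L^1$ norm at most $C|u|_T$.

\section{Gauss' law and charge commutators}
By Gauss' law,
\begin{equation}\label{gauss}
Q_{R,T}=-\int d^3x\;\partial_if_R(\x)\,U(\x)\,E_i^T\,U(\x)^{-1}
\end{equation}
is localized in the shell $R\le|\x|\le2R$, $|x_0|\le T$. It therefore detects only the tails of the Dirac factors. Their effect is the following.

\begin{Proposition}\label{key}
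Let $F\in\cF_C$ be a monomial, $\Phi,\Psi\in\cF_C\Psi_0$ and $1\le T\le R/8$. Then, as $R\to\infty$,
\begin{equation}\label{main}
(\Phi,[\,Q_{R,T},F\,]\Psi)=c_F(T)\,(\Phi,F\Psi)+o(1)+O(T/R),
\end{equation}
where
$$c_F(T)\equiv\int d\sigma(\nu)\,\tilde\alpha(-T\nu)\,H_F(\nu).$$
For fixed $T$ this follows from a)--c) alone. Under d), both error estimates are uniform in $T$.
\end{Proposition}

\Pf For a monomial $G$ one has
$$[Q_{R,T},F]\,G=[Q_{R,T},FG]-F\,[Q_{R,T},G],\qquad c_{FG}=c_F+c_G .$$
So we may take $\Psi=\Psi_0$.

We move $Q_{R,T}$ through $F$ by eqs.\,(\ref{exch}). At each order, for $R$ large, $Q_{R,T}$ and its multiple commutators are spacelike to the local factors $\chi$ and commute with them. Thus $(\Phi,[Q_{R,T},F]\Psi_0)$ is a sum of constant multiples of terms
\begin{equation}\label{terms}
(\Phi',\,D_{u_1}\cdots D_{u_n}Q_{R,T}\,\Psi_0),\qquad n\ge1,
\end{equation}
finitely many for each $n$. Here the $u_k$ are profiles occurring in $F$, and $\Phi'=F'^*\Phi$, where $F'$ is $F$ with some transverse potentials possibly deleted. For $n=1$ each Dirac factor contributes exactly once, with coefficient $1$ and $F'=F$; the remaining terms with $n=1$ have profiles of charge zero.

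Put $u^\x(z)\equiv u(z_0,\z+\x)$. By eq.\,(\ref{gauss}) and translation covariance,
\begin{equation}\label{shift}
D_{u_1}\cdots D_{u_n}Q_{R,T}\Psi_0=-\int d^3x\;\partial_if_R(\x)\,U(\x)\,D_{u_1^\x}\cdots D_{u_n^\x}E_i^T\Psi_0 .
\end{equation}
For $R\ge8n\tau$ the ball in the definition of $|\cdot|_T$ has radius at most $R/2$. Hence eq.\,(\ref{prof}) and the mean value theorem give, for $\x$ in the shell,
\begin{equation}\label{small}
|u^\x|_T\le C\,R^{-2},\qquad |u^\x-q\,h\,\cc(\x)|_T\le C\,T\,R^{-3},
\end{equation}
where $h\,\cc(\x)$ is regarded as a function of $z$ which is constant in $\z$. Moreover, $\int d^3x\,|\nabla f_R|=CR^2$.

For $n\ge2$, by eqs.\,(\ref{bound}) and (\ref{small}), the vector (\ref{shift}) has norm at most
$$C\,R^2\,T^{2n-2}R^{-2n}=C\,(T/R)^{2n-2},$$
which is $O(T/R)$.

For $n=1$ the same equations allow us to replace $u^\x$ by $q\,h\,\cc(\x)$, with an error of norm $O(T/R)$. Let ${\bf n}_j$ be the unit vectors of the axes, and put
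$$\xi_{ij}^T\equiv D_{h{\bf n}_j}E_i^T\Psi_0\in\cH_0,\qquad w_{ij}\equiv-(\partial_if)\,c_j .$$
The $w_{ij}$ are test functions, and $\|\xi^T_{ij}\|\le C$ by eq.\,(\ref{bound}). Since $\cc$ is homogeneous of degree $-2$,
\begin{equation}\label{av}
D_uQ_{R,T}\Psi_0=q\sum_{ij}M_{ij}(R)\,\xi^T_{ij}+O(T/R),
\end{equation}
$$M_{ij}(R)\equiv\int\frac{d^3x}{R^3}\,w_{ij}(\x/R)\,U(\x).$$

Now $M_{ij}(R)$ is the Fourier transform of $w_{ij}$ evaluated at $R{\bf P}$, with ${\bf P}$ the momentum operator, and this transform is bounded and vanishes at infinity. By dominated convergence in the spectral measure of ${\bf P}$, on $\cH_0$
$$M_{ij}(R)^*\to\Big(\int w_{ij}\Big)\,P_0\quad\mbox{strongly},$$
where $P_0$ is the projection on $\Psi_0$. This is the mean ergodic theorem. We apply it to the component of $\Phi'$ in $\cH_0$, which depends neither on $R$ nor on $T$. Since the $\xi^T_{ij}$ are bounded,
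$$(\Phi',M_{ij}(R)\,\xi_{ij}^T)=\Big(\int w_{ij}\Big)(\Phi',\Psi_0)\,(\Psi_0,\xi^T_{ij})+o(1),$$
uniformly in $T$. Finally, eq.\,(\ref{zero}) and ${\rm div}\,\cc=\delta^3$ give
$$(\Psi_0,\xi^T_{ij})=\delta_{ij}\int d\sigma(\nu)\,\tilde\alpha(-T\nu)\,\tilde h(\nu),\qquad \sum_i\int w_{ii}=f(0)=1 .$$
Thus the profiles of charge zero do not contribute. The Dirac factors, for which $(\Phi',\Psi_0)=(\Phi,F\Psi_0)$, add up to $c_F(T)(\Phi,F\Psi_0)$. \qed

For $T=1$ neither the normalization nor the support of $\alpha$ plays a role. Therefore, in all correlation functions and as a distribution in $t$,
\begin{equation}\label{time}
\lim_{R\to\infty}[\,j_0(f_R,t),F\,]=\int d\sigma(\nu)\,H_F(\nu)\,e^{-i\nu t}\;F .
\end{equation}
For $F=\varphi_C$ the coefficient is $q\int d\rho(m^2)\int ds\,h(s)\cos m(t-s)$. This recovers the time dependence of the charge commutators (\cite{MS}, Prop.\,4.1), without using d).

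\section{Electric charge and massless photons}
A long time average removes from eq.\,(\ref{time}) all frequencies but zero. In fact $H_F$ decreases rapidly and $\sigma$ is tempered, so that by dominated convergence
\begin{equation}\label{cT}
\lim_{T\to\infty}c_F(T)=Z\,q_F .
\end{equation}
If $T$ grows in proportion to $R$, the average also removes the vacuum fluctuations of the charge.

\begin{Proposition}\label{charge}
Assume a)--d). For every $\delta>0$,
\begin{equation}\label{vac}
\lim_{R\to\infty}\|Q_{R,\delta R}\Psi_0\|=0 .
\end{equation}
For all monomials $F$ and all $\Phi,\Psi\in\cF_C\Psi_0$,
\begin{align}
\lim_{\delta\to0}\lim_{R\to\infty}(\Phi,[\,Q_{R,\delta R},F\,]\Psi)&=Z\,q_F\,(\Phi,F\Psi),\label{comm}\\
\lim_{\delta\to0}\lim_{R\to\infty}(\Phi,Q_{R,\delta R}\,F\Psi_0)&=Z\,q_F\,(\Phi,F\Psi_0).\label{form}
\end{align}
Consequently, the symmetry is generated by the charge density if and only if there are massless photons. In this case it is unbroken, and its generator $Q$, defined by $QF\Psi_0=q_FF\Psi_0$, satisfies
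\begin{equation}\label{Q}
(\Phi,Q\Psi)=\lim_{\delta\to0}\lim_{R\to\infty}(\Phi,Q_{R,\delta R}\Psi).
\end{equation}
\end{Proposition}

\Pf By eq.\,(\ref{KL1}) and $\omega\ge m$, for any $M$,
\begin{align*}
\|Q_{R,T}\Psi_0\|^2&=\int d\rho(m^2)\int\frac{d^3k}{(2\pi)^3\,2\omega}\,m^2\,\kk^2\,|\tilde f_R(\kk)|^2\,|\tilde\alpha(T\omega)|^2\\
&\le C_M\,\frac RT\int d\rho(m^2)\,\frac{Tm}{(1+Tm)^M},
\end{align*}
where we used $\int d^3x\,|\nabla f_R|^2=CR$. For $T\ge1$ the last integrand is at most $(1+m)^{1-M}$, which is integrable for large $M$. As $T\to\infty$ it tends to zero for every $m\ge0$. This proves eq.\,(\ref{vac}).

Eq.\,(\ref{comm}) follows from eq.\,(\ref{main}) with $T=\delta R$ and from eq.\,(\ref{cT}). Eq.\,(\ref{form}) follows from it, because $(F^*\Phi,Q_{R,\delta R}\Psi_0)\to0$.

For $Z=1$, eq.\,(\ref{comm}) is eq.\,(\ref{gen}). For $Z=0$ it contradicts eq.\,(\ref{gen}), since $\delta_U\varphi_C\ne0$.

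Next take $\Phi=\Psi_0$ in eq.\,(\ref{form}). The left hand side vanishes by the hermiticity of $Q_{R,\delta R}$ and eq.\,(\ref{vac}), so that
\begin{equation}\label{alt}
Z\,q_F\,\langle F\rangle=0\qquad\mbox{for every monomial }F .
\end{equation}
Hence for $Z=1$ the symmetry is unbroken. In that case eq.\,(\ref{form}) shows that $Q$ is a well defined hermitean operator on $\cF_C\Psi_0$ and that eq.\,(\ref{Q}) holds. \qed

As in~\cite{MS}, eq.\,(\ref{Q}) implies the superselection of the electric charge: by eq.\,(\ref{gauss}), a local observable commutes with $Q_{R,\delta R}$ for $\delta\le1/8$ and $R$ large.

If the limits are taken in the order $\lim_{T\to\infty}\lim_{R\to\infty}$, the criterion for the generation of the symmetry follows from eqs.\,(\ref{main}) and (\ref{cT}) without d). Assumption d) serves to reach the range $T\sim R$, where eq.\,(\ref{vac}) holds.

\section{Symmetry breaking and the energy spectrum. The Higgs mechanism}
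Eq.\,(\ref{alt}) says that a charged order parameter and a massless photon exclude each other. It remains to identify the Goldstone spectrum.

As in~\cite{MS}, the order parameter is a charged field at a given time, elementary or composite. In the regularized form this means a polynomial of definite charge whose Dirac factors all have the same $h$. In order that the regularization should not suppress any frequency, we take $\tilde h$ without real zeros. For instance, $h$ may be a Gaussian times the autocorrelation of a real test function, suitably normalized, since then $\tilde h>0$.

\begin{Proposition}
Assume a)--d). If the symmetry is broken, there are no massless vector bosons and the symmetry is not generated by the charge density. For a charged field $F$ of charge $q\ne0$ with $\langle F\rangle\ne0$,
\begin{equation}\label{gold}
\lim_{R\to\infty}\langle[\,j_0(f_R,t),F\,]\rangle=q\,\langle F\rangle\int d\sigma(\nu)\,\tilde h(\nu)\,e^{-i\nu t}.
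\end{equation}
This function of $t$ is neither zero nor constant. Its Fourier spectrum is the energy spectrum at zero momentum of the two point function of $F_{\mu\nu}$, and it has no atom at zero frequency, i.e.\ there are no massless Goldstone bosons.
\end{Proposition}

\Pf Eq.\,(\ref{alt}) gives $Z=0$, and then eq.\,(\ref{gen}) fails by Prop.\,\ref{charge}. Each monomial of $F$ has $H=q\tilde h$, so that eq.\,(\ref{gold}) is the vacuum expectation of eq.\,(\ref{time}).

Since $\tilde h$ has no real zeros, the finite measure $q\langle F\rangle\,\tilde h\,d\sigma$ has the same null sets as $\sigma$. It is therefore non zero, it has the same support as $\sigma$, and it gives no weight to $\nu=0$. Its Fourier transform could be constant only if the measure were concentrated at $\nu=0$. \qed

By eq.\,(\ref{time}), the absence of an atom at zero frequency extends to all $F\in\cF_C$ and to any choice of the functions $h$. By eq.\,(\ref{form}), the Gauss charge of all Coulomb states vanishes in the broken case. The electric charge, its screening and the Goldstone spectrum are thus all governed by the measure $\sigma$, which enters through the single space average (\ref{av}).

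\end{document}
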